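\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{Tschirnhausen bundles from nodal curves on a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deopurkar and Patel showed that every sufficiently positive twist of a vector bundle on a smooth projective curve $Y$ is the Tschirnhausen bundle of a smooth branched cover.
We give a short, direct proof.
A general pencil of matrices encodes the bundle in a finite subset of $Y\times\P^1$, and the cover is the normalization of a general curve with nodes at that subset.
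The argument works in every characteristic and bounds the twist explicitly.
\end{abstract}

\maketitle

\section{Introduction}

A degree $d$ cover $\phi\colon X\to Y$ of smooth projective curves determines a vector bundle of rank $d-1$ on $Y$, its \emph{Tschirnhausen bundle} $E_\phi=(\phi_*\O_X/\O_Y)^\vee$.
Deopurkar and Patel \cite{DP} proved that, once twisting by line bundles is allowed, every vector bundle occurs in this way.
The purpose of this paper is to prove their theorem by constructing the cover directly.

Let $k$ be an algebraically closed field of any characteristic, and let $d$ be a positive integer.

\begin{theorem}[Main]\label{thm:main}
Let $E$ be a vector bundle of rank $d-1$ on a smooth, projective, connected curve $Y$ over $k$.
There is an integer $n$ with the following property.
For every line bundle $L$ on $Y$ with $\deg L\geq n$, there are a smooth, projective, connected curve $X$ and a finite separable map $\phi\colon X\to Y$ of degree $d$ such that
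\[
\phi_*\O_X\cong \O_Y\oplus (E^\vee\otimes L^\vee).
\]
\end{theorem}

In characteristic $0$ or greater than $d$, this is \cite[Theorem~1.1]{DP}.

The proof also supplies a value of $n$.
Write $g_Y$ for the genus of $Y$, and call $E$ \emph{positive} if $E\otimes A^\vee$ is globally generated for some line bundle $A$ of degree $2g_Y+1$.
Every bundle has a positive twist.
For positive $E$ and $d\geq 2$, we can take
\begin{equation}\label{eq:n}
n=(2d-5)\deg E+6g_Y+1.
\end{equation}

The version of the theorem in \cite[\S3.3]{DP} has one more conclusion: the normal bundle of $X$ in the total space of $E\otimes L$ has no $H^1$.
This vanishing is the input for the applications to Hurwitz spaces given there.
Our proof of Theorem~\ref{thm:main} does not need it, but we verify it for our covers in Proposition~\ref{prop:normal}.

\subsection{Motivation and related work}

\subsubsection{The original proof}
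The argument in \cite{DP} degenerates $E$ to a direct sum of line bundles and realizes that sum by a reducible nodal cover.
It then attaches rational normal curves to this cover, inside a blown-up projective bundle, until the normal bundle has no $H^1$.
Finally, it smooths the resulting curve and deforms the split bundle back to $E$.
Most of the work goes into the normal bundle of the reducible curve.
We know of no other proof that treats all $Y$ and $E$.
The proof below uses none of these steps and no deformation theory.

\subsubsection{Curves on ruled surfaces}
For $Y=\P^1$, the problem is to prescribe the scrollar invariants of a cover, and singular curves on ruled surfaces are an established tool.
Ballico \cite{Bal} and Coppens \cite{Cop} use curves in $\P^1\times\P^1$ whose nodes lie on a few lines.
Redigolo \cite{Red} extends this method to Hirzebruch surfaces.
In characteristic $0$, he obtains the case $Y=\P^1$ of Theorem~\ref{thm:main}, with a bound that is better than \eqref{eq:n} for large $d$.
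Vakil and Vemulapalli \cite{VV} realize many unbalanced scrollar invariants by normalizing singular curves on Hirzebruch surfaces.
Over a general base, Choi, Iliev, and Kim \cite{CIK} compute the Tschirnhausen bundles of smooth divisors in decomposable $\P^1$-bundles.

The works \cite{Bal,Cop,Red} are the closest to ours.
The idea of controlling $E_\phi$ through the position of the nodes comes from them, and Proposition~\ref{prop:cover} is the classical computation with adjoint curves that appears, for instance, in \cite[\S3]{Red}.
The bundles realized in all the papers just mentioned are sums of line bundles.
Our contribution is Proposition~\ref{prop:key}, which finds suitable nodes for an \emph{arbitrary} bundle on an arbitrary curve.

\subsubsection{Determinantal constructions}
Dividing a bundle of rank $r$ by $r-1$ general sections to obtain an ideal sheaf is a standard device, familiar from Bourbaki's theorem \cite[VII, \S4.9]{Bou} and the Hilbert--Burch theorem \cite[\S20.4]{Eis}.
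We apply it on $Y\times\P^1$ and prove the case we need from scratch.
A related construction, credited to Patel, appears in work of Nikolaev \cite{Nik}.
It uses hyperplane sections of a rational normal curve to write any bundle as the direct image of \emph{some} line bundle on a smooth cover.

\subsection{Strategy of proof}
Let $p\colon Y\times\P^1\to Y$ be the projection, and suppose that $E$ is positive of rank $r=d-1$.
\begin{enumerate}
\item A general map $\O(-1)^{r-1}\to p^*E$ drops rank on a finite set $Z$ with at most one point in each fiber of $p$.
Its cokernel is $I_Z(r-1)\otimes p^*\det E$.
Since $\O(-1)$ has no cohomology on $\P^1$, we get
\[
E\cong \det E\otimes p_*\bigl(I_Z(d-2)\bigr).
\]
\item Let $B$ be a line bundle of large degree on $Y$.
A general curve in $|p^*B(d)|$ with double points at $Z$ has a smooth proper transform $X$ on the blow-up at $Z$.
By adjunction, the Tschirnhausen bundle of $X\to Y$ is
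\[
B\otimes p_*\bigl(I_Z(d-2)\bigr).
\]
\end{enumerate}
Taking $B=\det E\otimes L$ proves the theorem.

\subsection{Conventions}\label{sec:conv}
Throughout, $Y$ is as in Theorem~\ref{thm:main}, $Q=Y\times\P^1$, and $p\colon Q\to Y$ is the projection.
For a sheaf $G$ on $Q$, we write $G(j)$ for its twist by the pullback of $\O_{\P^1}(j)$.
We use the following standard facts, for which see \cite{Har}.
\begin{enumerate}
\item[(a)] A line bundle on $Y$ has no $H^1$ if its degree is at least $2g_Y-1$. It is globally generated if its degree is at least $2g_Y$, and very ample if its degree is at least $2g_Y+1$.
\item[(b)] (Bertini) On a smooth, projective, connected surface, a general divisor in a very ample complete linear system is smooth, connected, and transverse to a given smooth curve.
\item[(c)] Let $\sigma\colon S\to Q$ be the blow-up at a finite reduced set $Z$, with exceptional divisor $\Gamma$. Then $\omega_S=(\sigma^*\omega_Q)(\Gamma)$. For $j\geq-1$, we have $\sigma_*\O_S(-j\Gamma)=I_Z^j$ and $R^1\sigma_*\O_S(-j\Gamma)=0$, where $I_Z^j$ means $\O_Q$ if $j\leq0$.
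\item[(d)] (Duality) For a finite flat Gorenstein map $\phi\colon X\to Y$, we have $\phi_*\omega_{X/Y}=(\phi_*\O_X)^\vee$.
\end{enumerate}

\section{Vector bundles and points on a ruled surface}

In this section, we fix $r\geq1$ and describe bundles of rank $r$ on $Y$ by finite subsets of $Q$.

\subsection{The bundle of a set of points}
Call a finite reduced set $Z\subset Q$ \emph{admissible} if $p$ is injective on it.
Write its points as $(y_i,a_i)$ for $1\leq i\leq m$, and set
\[
D=y_1+\dots+y_m,\qquad V_Z=p_*\bigl(I_Z(r-1)\bigr).
\]
Push forward the sequence $0\to I_Z(r-1)\to\O_Q(r-1)\to\O_Z\to0$.
We see that $V_Z$ is the kernel of the map
\[
H^0\bigl(\P^1,\O(r-1)\bigr)\otimes\O_Y\to\bigoplus_i k_{y_i}
\]
that evaluates a binary form at $a_i$ over the point $y_i$, and that $R^1p_*(I_Z(r-1))$ is its cokernel.
The map is surjective because the $y_i$ are distinct.
Hence $V_Z$ is a vector bundle of rank $r$, and
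\begin{equation}\label{eq:V}
\deg V_Z=-m,\qquad \O_Y(-D)^{r}\subset V_Z,\qquad R^1p_*\bigl(I_Z(r-1)\bigr)=0.
\end{equation}

\subsection{Pencils of matrices}
Up to a twist, the bundles $V_Z$ exhaust all bundles of rank $r$.

\begin{proposition}[Key]\label{prop:key}
Let $E$ be a positive vector bundle of rank $r$ on $Y$.
There is an admissible set $Z\subset Q$, consisting of $(r-1)\deg E$ points, such that
\[
E\cong\det E\otimes V_Z.
\]
\end{proposition}

If $r=1$, we take $Z=\varnothing$.
For $r\geq2$, we need a dimension count.

\begin{lemma}\label{lem:count}
Let $E$ be positive of rank $r\geq 2$.
On $W=Y\times\P^1\times\P^{r-2}$, consider the bundle $F=E\boxtimes\O(1)\boxtimes\O(1)$.
The zero scheme of a general section of $F$ is finite and reduced, and it maps injectively to $Y$.
\end{lemma}

\begin{proof}
Since $E$ is positive, $F$ is a quotient of a sum of copies of the very ample line bundle $A\boxtimes\O(1)\boxtimes\O(1)$.
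So $H^0(W,F)\to H^0(T,F|_T)$ is surjective for every subscheme $T\subset W$ of length $2$.
Vanishing on $T$ therefore imposes $2r$ independent linear conditions on sections of $F$.

Consider two kinds of $T$: the non-reduced ones, and the pairs of distinct points with the same image in $Y$.
They are parametrized by the projectivized tangent bundle of $W$ and by an open subset of $W\times_YW$, respectively.
As $\dim W=r$, both parameter spaces have dimension $2r-1$, which is less than $2r$.
Hence a general section vanishes on no $T$ of either kind.
Its zero scheme thus has no non-zero tangent vector, and no two points over the same point of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Assume $r\geq 2$.
Take a section $s$ as in Lemma~\ref{lem:count}, and write $s=\sum\lambda_js_j$, where $\lambda_1,\dots,\lambda_{r-1}$ are the coordinates of $\P^{r-2}$ and $s_j\in H^0(Q,p^*E(1))$.
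The $s_j$ are the columns of a map
\[
M\colon\O_Q(-1)^{r-1}\to p^*E,
\]
and the zeros of $s$ are the pairs $(q,[\lambda])$ with $M(q)\lambda=0$.
Let $Z$ be the set of points $q\in Q$ at which $M(q)$ is not injective.
By the lemma, $Z$ is admissible, and $\ker M(z)$ is one-dimensional for every $z\in Z$.

Define $\Delta\colon p^*E\to(p^*\det E)(r-1)$ by $\Delta(e)=s_1\wedge\dots\wedge s_{r-1}\wedge e$.
We claim that it gives an exact sequence
\begin{equation}\label{eq:HB}
0\to\O_Q(-1)^{r-1}\xrightarrow{\ M\ }p^*E\xrightarrow{\ \Delta\ }I_Z(r-1)\otimes p^*\det E\to0.
\end{equation}
Away from $Z$, the map $M$ is the inclusion of a sub-bundle of corank one, and $\Delta$ is the quotient map.
At $z\in Z$, the matrix $M(z)$ has rank $r-2$.
Row and column operations over $\O_{Q,z}$ therefore bring $M$ to the form
\begin{equation}\label{eq:local}
M=\begin{pmatrix}\mathrm{Id}_{r-2}&0\\0&u\\0&v\end{pmatrix},\qquad u,v\in\mathfrak m_z.
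\end{equation}
In the corresponding coordinates, on the chart $\lambda_{r-1}=1$, the zero scheme of $s$ is
\[
\lambda_1=\dots=\lambda_{r-2}=u=v=0.
\]
This is a reduced point, so $u$ and $v$ generate $\mathfrak m_z$.
In the same bases, $\Delta=(0,\dots,0,-v,u)$ up to a unit.
Thus, at $z$, the sequence \eqref{eq:HB} is the direct sum of an identity map and the Koszul resolution of $\mathfrak m_z$.
This proves the claim.

Now apply $p_*$ to \eqref{eq:HB}.
Both $p_*\O_Q(-1)$ and $R^1p_*\O_Q(-1)$ vanish, so $E\cong\det E\otimes V_Z$.
Taking degrees and using \eqref{eq:V} gives $\deg E=r\deg E-|Z|$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Covers with prescribed nodes}\label{sec:nodes}
Let $d\geq2$ and $r=d-1$.
Fix an admissible set $Z\subset Q$ of $m$ points, with $Z=\varnothing$ if $d=2$.
Fix also a line bundle $B$ on $Y$ with
\begin{equation}\label{eq:B}
\deg B\geq 2m+6g_Y+1.
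\end{equation}
Let $\sigma\colon S\to Q$ be the blow-up at $Z$, let $\Gamma$ be its exceptional divisor, and put $\pi=p\circ\sigma$.
Our covers will be divisors of the line bundle
\[
\Lambda=\sigma^*\bigl(p^*B(d)\bigr)\otimes\O_S(-2\Gamma).
\]

\begin{lemma}\label{lem:ample}
The line bundle $\Lambda$ is very ample.
\end{lemma}

\begin{proof}
This is clear if $Z=\varnothing$, so assume $Z\neq\varnothing$ and hence $d\geq3$.
Write $B=B_1^{\otimes2}\otimes B_2$, where $\deg B_1=m+2g_Y$ and $\deg B_2\geq2g_Y+1$.

We first check that $G=I_Z(1)\otimes p^*B_1$ is globally generated.
Its subsheaf $p^*(B_1(-D))(1)$ is globally generated, and equals $G$ away from the fibers over $D$.
Along the fiber over $y_i$, the ideal $I_Z$ is generated by a uniformizer $t$ at $y_i$ and a linear form $\ell_i$ on $\P^1$ vanishing at $a_i$.
The subsheaf accounts for the multiples of $t$.
For the other generator, multiply $\ell_i$ by a section of $B_1(-D+y_i)$ that is non-zero at $y_i$.
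The product is a global section of $G$, and along this fiber it is a unit times $\ell_i$.

Since $S$ is the Proj of the Rees algebra of $I_Z$, generating sections of $G$ give a closed embedding $S\subset Q\times\P^h$.
Under it, $\O_{\P^h}(1)$ restricts to $\sigma^*(p^*B_1(1))\otimes\O_S(-\Gamma)$.
Therefore $\Lambda$ is the restriction of $p^*B_2(d-2)\boxtimes\O_{\P^h}(2)$, which is very ample because $d\geq3$.
\end{proof}

\begin{proposition}\label{prop:cover}
A general divisor $X\in|\Lambda|$ is a smooth connected curve, the map $\phi=\pi|_X$ is finite and separable of degree $d$, and
\[
\phi_*\O_X\cong\O_Y\oplus(B\otimes V_Z)^\vee.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ample} and Bertini's theorem, $X$ is smooth and connected, and it meets a chosen smooth fiber of $\pi$ transversely in $d$ points.
So $\phi$ is finite and separable of degree $d$.

Consider the adjunction sequence
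\[
0\to\omega_{S/Y}\to\omega_{S/Y}\otimes\Lambda\to\omega_{X/Y}\to0,
\]
in which
\[
\omega_{S/Y}=\sigma^*\bigl(\O_Q(-2)\bigr)\otimes\O_S(\Gamma),\qquad
\omega_{S/Y}\otimes\Lambda=\sigma^*\bigl(p^*B(d-2)\bigr)\otimes\O_S(-\Gamma).
\]
By \S\ref{sec:conv}(c), its direct image on $Q$ is the exact sequence
\[
0\to\O_Q(-2)\to I_Z(d-2)\otimes p^*B\to\sigma_*\omega_{X/Y}\to0.
\]
We have $p_*\O_Q(-2)=0$ and $R^1p_*\O_Q(-2)\cong\O_Y$.
By \eqref{eq:V}, the middle term has no $R^1p_*$.
Pushing forward to $Y$ and using duality, we obtain
\begin{equation}\label{eq:adj}
0\to B\otimes V_Z\to(\phi_*\O_X)^\vee\to\O_Y\to0.
\end{equation}
By \eqref{eq:V} again, $B\otimes V_Z$ contains $B(-D)^{r}$ with torsion quotient, and $\deg B(-D)\geq2g_Y-1$.
Hence
\begin{equation}\label{eq:h1}
\Ext^1(\O_Y,B\otimes V_Z)=H^1(Y,B\otimes V_Z)=0.
\end{equation}
So \eqref{eq:adj} splits, and dualizing gives the result.
\end{proof}

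\subsection{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=1$, take $X=Y$.
Let $d\geq2$.
Twisting $E$ by a line bundle only shifts $n$, so we may assume that $E$ is positive.
Proposition~\ref{prop:key} gives an admissible set $Z$ of $m=(d-2)\deg E$ points with $E\cong\det E\otimes V_Z$.

Let $n$ be as in \eqref{eq:n}, and let $\deg L\geq n$.
Then $B=\det E\otimes L$ satisfies \eqref{eq:B}, and $B\otimes V_Z\cong E\otimes L$.
Proposition~\ref{prop:cover} provides the required cover.
\end{proof}

\subsection{The normal bundle}
The proof of Theorem~\ref{thm:main} is complete.
We close with the additional vanishing statement of \cite[\S3.3]{DP}.

Keep the notation of \S\ref{sec:general}, with $d\geq2$ and $E$ positive, and set $E'=E\otimes L$.
The map $\O_Y\to\phi_*\O_X$ dual to the surjection in \eqref{eq:adj} is a non-zero constant, because $X$ is connected.
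A splitting of \eqref{eq:adj} thus gives a map $E'^\vee\to\phi_*\O_X$ whose image, together with $1$, spans $\phi_*\O_X$.
This defines a closed embedding of $X$ in the total space $\Tot(E')$.
A different splitting translates the embedding by a section of $E'$.
When $d$ is invertible in $k$, the splitting by the trace gives the canonical affine embedding of \cite{DP}.

\begin{proposition}\label{prop:normal}
The normal bundle $N$ of $X\subset\Tot(E')$ satisfies $H^1(X,N)=0$.
\end{proposition}

\begin{proof}
We show that $H^1(X,N)$ consists of obstructions to carrying $X$ along a first-order deformation of $E$.
We then show that our construction extends over any such deformation.

\emph{Step 1.}
Vertical vector fields on $\Tot(E')$ give a map $\rho\colon\phi^*E'\to N$.
It is an isomorphism wherever $\phi$ is \'etale, so it is surjective on $H^1$.
We have $\phi_*\phi^*E'=E'\oplus\End E'$, where an endomorphism $\xi$ corresponds to the restriction to $X$ of the linear vector field $v\mapsto\xi v$.
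Since $H^1(E')=0$ by \eqref{eq:h1}, we get a surjection
\[
\rho\colon H^1(Y,\End E)=H^1(Y,\End E')\to H^1(X,N).
\]

Let $Y_\epsilon=Y\times\Spec k[\epsilon]$, where $\epsilon^2=0$.
Represent a class $\xi\in H^1(\End E)$ by a cocycle $(\xi_{ij})$ on an affine open cover $(U_i)$.
Gluing by $1+\epsilon\xi_{ij}$ yields a bundle $\mathcal E$ on $Y_\epsilon$ that extends $E$; set $\mathcal E'=\mathcal E\otimes L$.
Over $U_i$, the flat extensions of $X$ to a closed subscheme of $\Tot(\mathcal E')$ form a torsor under $H^0(\phi^{-1}U_i,N)$.
The constant extensions over $U_i$ and $U_j$ differ by $\pm\rho(\xi_{ij})$.
Hence $\rho(\xi)=0$ if $X$ has a global flat extension in $\Tot(\mathcal E')$, and it suffices to construct one.

\emph{Step 2.}
We need two more vanishings.
First, $H^1(Y,E)=0$, since $E$ is a quotient of a sum of copies of $A$.

Second, $H^1(S,\Lambda)=0$.
By \S\ref{sec:conv}(c), this group is $H^1(Q,I_Z^2(d)\otimes p^*B)$.
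The map $p_*\O_Q(d)\to p_*((\O_Q/I_Z^2)(d))$ is surjective, because the $y_i$ are distinct and binary forms of degree $d$ realize every first-order jet at $a_i$.
So $R^1p_*(I_Z^2(d))=0$.
Moreover, $B\otimes p_*(I_Z^2(d))$ contains $B(-2D)^{d+1}$ with torsion quotient, so it has no $H^1$ by \eqref{eq:B}.
The Leray spectral sequence gives the vanishing.

\emph{Step 3.}
As $H^1(Q,p^*E(1))=H^1(Y,E)^{2}=0$, the columns $s_j$ of $M$ lift to sections of $p^*\mathcal E(1)$.
(For $d=2$ there are no columns.)
Near a point of $Z$, the lifted matrix again has the form \eqref{eq:local}, and the lifts of $u$ and $v$ are \'etale coordinates over $k[\epsilon]$.
Its degeneracy scheme $\mathcal Z$ is therefore a disjoint union of copies of $\Spec k[\epsilon]$, and \eqref{eq:HB} extends to an exact sequence for $\mathcal E$ and $\mathcal Z$.
Pushing it forward gives
\[
\mathcal E\cong\det\mathcal E\otimes p_*\bigl(I_{\mathcal Z}(d-2)\bigr),\qquad R^1p_*\bigl(I_{\mathcal Z}(d-2)\bigr)=0.
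\]

The blow-up $\mathcal S$ of $Y_\epsilon\times\P^1$ along $\mathcal Z$ is a smooth deformation of $S$.
It is trivial locally over $Q$, so \S\ref{sec:conv}(c) holds for it.
Extend $\Lambda$ to $\mathcal S$ by the same formula, with $\det\mathcal E\otimes L$ in place of $B$.
Since $H^1(S,\Lambda)=0$, the equation of $X$ lifts.
It defines a divisor $\mathcal X\subset\mathcal S$ that is flat over $k[\epsilon]$, and hence finite and flat over $Y_\epsilon$.

The adjunction computation in Proposition~\ref{prop:cover} now gives an exact sequence of bundles
\[
0\to\mathcal E'\to(\phi_*\O_{\mathcal X})^\vee\to\O_{Y_\epsilon}\to0,
\]
which reduces to \eqref{eq:adj} modulo $\epsilon$.
Because $H^1(E')=0$, the chosen splitting of \eqref{eq:adj} extends to this sequence.
The resulting map $\mathcal X\to\Tot(\mathcal E')$ extends the embedding of $X$, so it is a closed embedding by Nakayama's lemma.
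This is the extension required in Step~1.
\end{proof}

\end{document}
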